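\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
{\Large\bf Spin parity and quantum tunneling\\ in a ferromagnetic chain of arbitrary length}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\noindent
The tunnel splitting of a weakly coupled chain of $N$ biaxial spins $s$ in a magnetic field is derived rigorously, with a relative error exponentially small in $N$. For half--integral $s$ it obeys a cosh law for even $N$ and a sinh law for odd $N$, uniformly down to zero field. For integral $s$ it is a single exponential in $N$, and the law of a rigid spin $Ns$ fails.
\begin{center}
\line(1,0){50}
\end{center}

The Wess--Zumino phase makes the tunneling of a magnetic moment depend on whether its spin $S$ is integral or half--integral \cite{1}. For the Hamiltonian $-k_xS_x^2+k_zS_z^2-hS_y$, Liang, Maharana and M\"uller--Kirsten \cite{2} extended the result of ref.~\cite{3} and found semiclassically that the level splitting contains the factor
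\begin{equation}
\left|\cos\left(\pi S-\frac{i\pi h}{2\sqrt{k_xk_z}}\right)\right| .
\label{rigid}
\end{equation}
This is a cosh for integral and a sinh for half--integral $S$. They proposed the linear rise of the sinh as the mark of a macroscopic fermionic state. The single spin has since been studied in detail, and its degeneracies are known exactly \cite{4,5}. Less is known when the moment consists of many spins which need not turn together. Parity effects in the motion of a domain wall have been obtained by semiclassical and perturbative methods \cite{6,7}. For spin $\frac12$ chains the splitting is known when they reduce to free fermions \cite{8}, and interactions have been included in mean field theory \cite{9} and in continuum field theory \cite{10}. We know of no proof of a splitting formula for a chain of spins $s\ge1$. Here we prove two such formulas, eqs.~(\ref{int}) and (\ref{half}) below. They hold for weak exchange and for every length of the chain, and they show which part of (\ref{rigid}) survives in the macroscopic limit. The proof combines the stability argument of ref.~\cite{11} with a renewal equation. Renewal and interface expansions are familiar from classical lattice models \cite{12}. Ours is obtained from a factorisation of the perturbation series of the splitting itself.

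We take the many--spin Hamiltonian of ref.~\cite{2}, with open ends and with the field added,
\begin{equation}
{\cal H}=-J\sum_{i=1}^{N-1}{\bf S}_i\cdot{\bf S}_{i+1}
+\sum_{i=1}^N\left[-K_x(S_i^x)^2+K_z(S_i^z)^2-hS_i^y\right].
\label{H}
\end{equation}
Here $s\ge1$ and $J,K_x,K_z>0$. The difference of the two lowest eigenvalues is denoted by $\Delta_N$, and we put
$$
\epsilon=\sqrt{K_z/K_x},\qquad v=\frac{h}{2\sqrt{K_xK_z}} .
$$
Projection onto the multiplet $S=Ns$ gives $k_{x,z}=K_{x,z}(2s-1)/(2Ns-1)$. For every $s$, eq.~(\ref{rigid}) then predicts a cosh or sinh whose argument grows like $Nv$. This projection is not justified for $N\to\infty$ at fixed $J$, because the chain can reverse by the passage of a domain wall, whose energy does not grow with $N$.

Let $S^x|m\rangle=m|m\rangle$ and $S^\pm=S^y\pm iS^z$. We use the operations $R|m\rangle=|-m\rangle$ and $D|m\rangle=(-1)^{s-m}|m\rangle$, applied to all spins. The first commutes with ${\cal H}$. The second reverses $h$, and
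\begin{equation}
DRD=(-1)^{2Ns}R .
\label{sign}
\end{equation}
This sign is the form in which the Wess--Zumino phase enters below.

It is convenient to treat a class of Hamiltonians to which (\ref{H}) will be reduced. For the moment $|m\rangle$ is any orthonormal basis of a site with $R|m\rangle=|-m\rangle$. We call a spin excited if $|m|<s$. Let
\begin{equation}
H(z)=H_0-\sum_Vz_VV,\qquad H_0=\sum_iG(m_i)+W\sum_iw_i .
\label{class}
\end{equation}
Here $G(m)=G(-m)$, $G(\pm s)=0$, and $G(m)\ge1$ for excited spins. The projector $w_i$ selects the walls $(m_i,m_{i+1})=\pm(s,-s)$, and $W>0$. A vertex is an operator
$$
V=|{\bf m}'\rangle\langle{\bf m}|+|-{\bf m}'\rangle\langle-{\bf m}| ,
$$
where ${\bf m},{\bf m}'$ are configurations of one site or of two adjacent sites, called its support. If the two terms coincide only one is kept. Every $R$--invariant operator on a site or a bond is a combination of vertices. To each vertex we assign the charge $k_V=|\sum m'-\sum m|/2s\le2$. We also assign a scale $\rho_V$, equal to $W$, $\sqrt W$ or $1$ according as none, one or both of ${\bf m},{\bf m}'$ contain an excited spin.

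Two vertices play a special role. The monomer $s\leftrightarrow-s$ has amplitude $\tau$, and the dimer $(s,s)\leftrightarrow(-s,-s)$ has amplitude $\gamma$. All other vertices will be called minor. Let $E_\pm(z)$ be the eigenvalue in the sector $R=\pm1$ which vanishes at $z=0$, and let $F_N=(E_--E_+)/2$. Both formulas will follow from the next statement.

{\it For every $\delta'\in(0,1)$ there is a $\delta>0$, depending only on $\delta'$, with the following property. Let the amplitudes, which may be complex, be independent of position and of $N$. Suppose that for some $\mu>0$
\begin{equation}
\mu,W\le\delta,\quad|\tau|\le\mu W,\quad|\gamma|\le\mu^2W,\quad
{\sum_V}'\chi_V^{1/4}\le\delta,\quad\chi_V=\frac{|z_V|}{\rho_V\mu^{k_V}},
\label{hyp}
\end{equation}
where the sum runs over the minor vertices with a given leftmost site. Then
\begin{equation}
\sum_{N\ge1}F_Nx^N=C(x)+\frac{L(x)L'(x)\,(\tau x+\gamma x^2)}{1-(\tau x+\gamma x^2)M(x)} .
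\label{renewal}
\end{equation}
The power series $C,L,L',M$ have constant terms $0,1,1,2/W$. Their other coefficients are analytic in the amplitudes and satisfy
\begin{equation}
|C_\ell|/W,\quad|L_\ell|,\quad|L'_\ell|,\quad W|M_\ell|\ \le\ (\delta'\mu)^\ell,\qquad\ell\ge1 .
\label{coef}
\end{equation}
If $H(z)$ is Hermitian, its two lowest eigenvalues are $E_+$ and $E_-$.}

The proof has three steps, in which we let the amplitudes vary along the chain. The first step is a crude bound. We claim that there are absolute constants $\alpha>0$ and $t\ge1$ for which the following holds. Let $W\le\alpha$, and let $\sum|z_V|/\rho_V\le\alpha$ for the vertices with any given leftmost site. Then $E_\pm(z)$ continue analytically to this domain, and
\begin{equation}
|E_\pm(z)|\le NW .
\label{crude}
\end{equation}
Moreover, for Hermitian $H(z)$, $E_\pm$ is the lowest eigenvalue of its sector and lies at least $W/t$ below the next one. The argument is Yarotsky's \cite{11}. We go through it because his theorem assumes translation invariance and a unique ground state.

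Write $|m\rangle=|\sigma,a\rangle$ with $\sigma={\rm sign}\,m$ and $a=|m|$. For integral $s$ we identify $|0\rangle$ with the symmetric combination of $|\pm,0\rangle$. The antisymmetric combination is added as an auxiliary state of energy $G(0)$, annihilated by the vertices and by the $w_i$. The set of sites in the auxiliary state is conserved. In each sector $R=\pm1$ we use the variables $a_j$ and $u_j=\sigma_j\sigma_{j+1}$, grouped into cells $(a_j,u_j)$, the last cell being $a_N$ alone. Reversal of $\sigma_j$ reverses $u_{j-1}$ and $u_j$, and for $j=1$ it also multiplies by $\pm1$. Hence
$$
H/W=\sum_jH_j+\sum_j\phi_j,\qquad H_j=G(a_j)/W+(1-u_j)/2 ,
$$
with the last term absent for $j=N$. Each $H_j$ has a unique zero mode $\Omega_j$ and a gap of at least 1. The operator $\phi_j$ acts on the cells $j-1,j,j+1$. It consists of the vertices with leftmost site $j$ and of $w_j-(1-u_j)/2$.

The projector onto configurations with an excited spin in the support of such a vertex is bounded by $W(H_j+H_{j+1})$. The vertex has norm at most 2 and carries this projector on none, one or both of its sides. In all three cases $\rho_V|\langle\psi|V|\psi\rangle|\le2W\langle\psi|1+H_j+H_{j+1}|\psi\rangle$. The term $w_j-(1-u_j)/2$ vanishes unless one of the two spins is excited. Therefore
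\begin{equation}
|\langle\psi|\phi_j|\psi\rangle|\le3\alpha\langle\psi|1+H_j+H_{j+1}|\psi\rangle .
\label{form}
\end{equation}
For a set $I$ of cells let $\bar I$ consist of $I$ and its neighbours. By inclusion--exclusion,
\begin{align*}
e^{-tH/W}&=\sum_IT_I\otimes\bigotimes_{k\notin\bar I}e^{-tH_k},\\
T_I&=\sum_{I'\subset I}(-1)^{|I\setminus I'|}\exp\Big[-t\sum_{k\in\bar I}H_k-t\sum_{j\in I'}\phi_j\Big].
\end{align*}
Replace $\phi_j$ by $\zeta_j\phi_j$ with $|\zeta_j|\le1/(6\alpha)$. By (\ref{form}) each exponential has norm at most $e^{t|I|/2}$, and $T_I$ vanishes if any $\zeta_j$ with $j\in I$ does. The Schwarz lemma in each variable gives $\|T_I\|\le(12\alpha e^{t/2})^{|I|}$. Outside $\bar I$ we split $e^{-tH_k}$ into $|\Omega_k\rangle\langle\Omega_k|$ and a remainder of norm at most $e^{-t}$.

Now expand ${\rm Tr}\,e^{-\nu tH/W}$ on a cylinder of $\nu$ time slices. In each slice mark the cells of $\bar I$ and those carrying a remainder. Unmarked cells carry projectors of rank one, and $T_I$ is a tensor product over parts of $I$ with disjoint $\bar I$. Each term is therefore a product over the connected components $X$ of the marked set. At most $3^{|X|}$ choices give the same $X$. A component which misses some slice is bounded by the product of the norms. One which meets every slice acquires at most a further factor equal to the dimension of the Hilbert space, and this is below $2^\nu\le2^{|X|}$ for large $\nu$. So the total weight of $X$ is at most $\theta^{|X|}$, with $\theta=6\max\{(12\alpha e^{t/2})^{1/3},e^{-t}\}$. This is as small as we like if we take $t$ large and then $\alpha$ small.

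For small $\theta$ the theorem of Koteck\'y and Preiss \cite{13} expresses the logarithm of the trace as an absolutely convergent sum over clusters of components. It also shows that the absolute weights of the clusters through a given cell, multiplied by $e^{\rm size}$, sum to at most 1. Clusters of size below $\nu$ are the same as on the infinite strip. Thus
$$
{\rm Tr}\,e^{-\nu tH/W}=e^{-\nu tE/W}\left[1+O(\nu Ne^{-\nu})\right]\qquad(\nu\to\infty),
$$
where $-tE/W$ is the sum of the cluster weights per slice. This $E$ is analytic in $z$ and obeys (\ref{crude}). The asymptotics, together with continuity from $z=0$, identify it with $E_\pm$ for small $z$. For Hermitian $H(z)$ they show that it is the lowest eigenvalue, that it is simple, and that the gap is at least $W/t$. This holds on the whole segment from $0$ to $z$. By continuity the eigenvector therefore contains no auxiliary state, and the claim is proved.

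The second step concerns the Taylor series of $F_N$ in the $z_V$. Call a monomer or dimer $\beta$ {\it simple} in a given monomial if $z_\beta$ occurs to the first power and no other vertex of the monomial meets its support. Let $\partial_\beta$ denote the coefficient of $z_\beta$ when all other vertices meeting that support are set to zero. With $z_\beta=0$ as well, the spins in the support are conserved. If they are fixed at $+s$, the intervals to the left and to the right decouple. Each interval has a nondegenerate lowest level, with spectral projector $\Pi_l$ or $\Pi_r$. The projector onto the doublet of the chain is then
$$
\Pi=\Pi'+R\Pi'R,\qquad\Pi'=\Pi_l\otimes|{+}\rangle\langle{+}|\otimes\Pi_r ,
$$
where $|{+}\rangle$ is the fixed state of the support. First order perturbation theory in each sector gives
\begin{equation}
\partial_\beta F_N=\tfrac12{\rm Tr}(R\beta\Pi)=O\,O',\qquad
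O={\rm Tr}(R\Pi_l),\quad O'={\rm Tr}(R\Pi_r).
\label{cut}
\end{equation}
The last two traces refer to the intervals alone, and equal 1 for an empty interval. Each depends only on the amplitudes in its interval, and not on the type of $\beta$.

Consider next a chain made of a monomer $\beta_0$, an interval $I$, a monomer or dimer $\beta$, and a final interval $I'$. Evaluating $\partial_{\beta_0}\partial_\beta F_N$ by (\ref{cut}) in both orders gives
$$
\partial_\beta O'(I,\beta,I')={\cal M}(I)\,O'(I'),\qquad{\cal M}(I)=\partial_{\beta_0}O(\beta_0,I).
$$
By iteration, if $\beta_1,\dots,\beta_k$ divide any chain into the intervals $I_0,\dots,I_k$, then
\begin{equation}
\partial_{\beta_1}\cdots\partial_{\beta_k}F_N=O(I_0)\,{\cal M}(I_1)\cdots{\cal M}(I_{k-1})\,O'(I_k).
\label{factor}
\end{equation}
For empty $I$ we need the two--level Hamiltonian with diagonal $(0,W)$ and off--diagonal elements $-z$. There $O=2z/W+O(z^3)$, so that ${\cal M}=2/W$.

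Let $L_\ell,M_\ell,L'_\ell,C_\ell$ be the sums of those terms of $O,{\cal M},O',F_\ell$, on an interval of length $\ell$, which contain no simple vertex. We sort the monomials of $F_N$ according to their set of simple vertices and use (\ref{factor}). For uniform amplitudes the result is the geometric series (\ref{renewal}).

The third step is the estimate (\ref{coef}). We have
$$
F_N=-\frac1{4\pi i}\oint\zeta\,{\rm Tr}\left[R(\zeta-H)^{-1}\right]d\zeta ,
$$
with a small contour around 0. Expand the resolvent in the vertices. Each term belongs to a sequence of configurations leading from some ${\bf m}$ to $-{\bf m}$. Its integral vanishes unless one of these is a ground configuration of $H_0$. By cyclicity of the trace and the symmetry $R$, every monomial of $F_N$ is therefore the product of the amplitudes along a path from $(s,\dots,s)$ to $(-s,\dots,-s)$.

Fix such a path, with $n$ steps. Call a step regular if it is a monomer or dimer acting in the lowering direction, and let $n'$ be the number of the other steps. The net charge is $N$ and no step has charge above 2. Hence
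\begin{equation}
n\le N+3n',\qquad\sum_{\rm steps}k_V=N+2\sum_{\rm raising\ steps}k_V .
\label{count}
\end{equation}
A site touched only by regular steps is touched exactly once. Such a site either belongs to a simple vertex, or is joined by a dimer to the support of an irregular step. If $\ell$ sites lie outside the simple vertices, it follows that $n'\ge\ell/4$.

By (\ref{factor}), the quantities $C_\ell$, $L_\ell$, $L'_\ell$ and $M_\ell$ are sums of terms of $F_N$ for a chain with $N\le\ell+2$, in which zero, one or two simple monomers occupy the ends. We give these monomers the amplitude $\mu W$. For such terms $N\le3\ell\le12n'$, so that $n\le15n'$.

Apply Cauchy's inequality to (\ref{crude}), with radius $\alpha W/4$ for monomers and dimers and radius $\rho_V\sqrt{\chi_V}$ for the minor vertices that are present. For small $\delta$ this polydisc lies in the domain of the first step and contains the given amplitudes in its interior. The ratio of amplitude to radius is at most $(4/\alpha)\mu^{k_V}$ in the first case, and $\sqrt{\chi_V}\,\mu^{k_V}$ in the second. Each irregular step supplies a factor $\delta$. For a minor vertex this comes from $\chi_V^{1/4}\le\delta$, and for a raising monomer or dimer it comes from (\ref{count}) and $\mu^2\le\delta$. So each term is bounded by
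$$
NW\mu^N\,\xi^{\,n}\prod_{\rm minor\ steps}\chi_V^{1/4},\qquad\xi=4\delta^{1/15}/\alpha .
$$
For $\xi\le\frac14$ and $n\ge\ell/4$ we have $\xi^n\le\xi^{\ell/8}2^{-n}$. Summing over all powers of all variables gives a factor at most $4^N$ from monomers and dimers, and at most $e^{\delta N}\le2^N$ from minor vertices. The total is at most $W\mu^N(16^3\xi^{1/8})^\ell$. Dividing by the amplitudes of the end monomers we obtain (\ref{coef}).

Finally, on the circle $|x|=1/(8\mu)$ the right side of (\ref{renewal}) is bounded by $W$, and it has no pole inside. Hence $|F_N|\le W(8\mu)^N$. For small $\delta$ this is less than half the gap $W/t$, so that $E_\pm$ are the two lowest levels in the Hermitian case. The statement is proved.

We now return to (\ref{H}), and first take $\epsilon$ small and $v$ bounded. In units $K_x=1$ the Hamiltonian of one spin is, up to a constant,
$$
h_1=-(1+\tfrac12\epsilon^2)(S^x)^2-\epsilon v(S^++S^-)-\tfrac14\epsilon^2\left[(S^+)^2+(S^-)^2\right].
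$$
Call a matrix graded if it is analytic at $\epsilon=0$ and its $(m',m)$ element is divisible by $\epsilon^{|m'-m|}$. Sums, products and uniformly convergent series of graded matrices are graded. Let $P_a^0$ project onto $|m|=a$, and let $P_a$ be the spectral projector of $h_1$ which reduces to $P_a^0$ at $\epsilon=0$. The resolvent series shows that $P_a$ is graded. So is
$$
U=\sum_aP_aP_a^0\,(P_a^0P_aP_a^0)^{-1/2},
$$
where the root is taken on the range of $P_a^0$. This matrix is real orthogonal for real $v$. It commutes with $R$ and satisfies $DU(v)D=U(-v)$. The transformed operator $U^Th_1U$ connects $m$ only with $\pm m$.

Apply $U$ at every site. Subtract the constant $\langle s|U^Th_1U|s\rangle$ for each site, and add $Js^2$ for each bond. We obtain (\ref{class}) with $G(m)=s^2-m^2$ and $W=2Js^2$. Since ${\bf S}_i\cdot{\bf S}_{i+1}$ conserves the total $m$, each bond vertex has amplitude $O(J\epsilon^{2sk_V})$.

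To find $\tau=-\langle-s|U^Th_1U|s\rangle$, conjugate with $\epsilon^{S^x}$ and let $\epsilon\to0$. Then $h_1$ becomes $-(S^x)^2-vS^--\frac14(S^-)^2$. The vector $U|-s\rangle$ becomes $|-s\rangle$, and $U|s\rangle$ becomes $\sum_kc_k(S^-)^k|s\rangle$ with $c_0=1$. The equation $h_1U=U(U^Th_1U)$ gives
\begin{equation}
\begin{aligned}
k(2s-k)c_k&=vc_{k-1}+\tfrac14c_{k-2}\qquad(0<k<2s),\\
\lim\tau\epsilon^{-2s}&=(2s)!\,\left(vc_{2s-1}+\tfrac14c_{2s-2}\right).
\end{aligned}
\label{rec}
\end{equation}
After multiplying $c_k$ by $\prod_{j\le k}j(2s-j)$, this is the recursion for the determinant of $v+iS^y$ for a spin $s-\frac12$. Thus
\begin{equation}
\tau=\frac{4s^2}{(2s)!}\,\epsilon^{2s}Q_s(v)\,[1+O(\epsilon)],\qquad
Q_s(v)=\prod_{l=-s+1/2}^{s-1/2}(v+il).
\label{tau}
\end{equation}
For half--integral $s$ the error is uniform near $v=0$, because $\tau$ is then odd in $v$. Products of this kind are known from the hard--axis problem \cite{4}. By Euler's products, $Q_s$ becomes proportional to $\cosh\pi v$ or $\sinh\pi v$ as $s\to\infty$.

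Let $v\ge0$, choose $\mu=2\tau/W$, and put $\omega=\mu\epsilon^{-2s}$, which is of order $Q_s(v)/J$. Suppose that $\mu$ is small and $\omega$ is large. Then $\epsilon$ and $J$ are small too. The minor vertices are of three kinds:
\begin{itemize}
\item Those on one site have $\rho_V=1$. Their amplitude is $O(\epsilon)$ if $k_V=0$ and $O(\epsilon^{2sk_V})$ otherwise. Hence $\chi_V=O(\epsilon+\omega^{-1/2s})$.
\item Those on a bond with an excited spin have $\rho_V\ge\sqrt W$. Hence $\chi_V=O(\sqrt J)$.
\item Those on a bond without an excited spin have $k_V=0$ or 1, and vanish at $\epsilon=0$ because $s\ge1$. Hence $\chi_V=O(\epsilon+\omega^{-1})$.
\end{itemize}
Also $|\gamma|=O(\omega^{-2})\mu^2W$. So (\ref{hyp}) holds with arbitrarily small $\delta$.

On any fixed disc $|\mu x|\le r$, the numerator and denominator of (\ref{renewal}) are now close to $\frac12W\mu x$ and $1-\mu x$, and $C/W$ is small. By Rouch\'e's theorem there is exactly one pole $x=1/\lambda$ in the disc, and it is simple. Moving the contour in Cauchy's formula to the boundary gives
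$$
2F_N=A\lambda^N+O\left(W(\mu/r)^N\right).
$$
Here $A/W$ and $\lambda/\mu$ are close to 1, and the constant in the error term is absolute for $r\ge2$. Choosing first $r$ large and then $\mu$ and $1/\omega$ small, we arrive at the first formula.

{\it Let $s\ge1$, $b\ge1$ and $0<\eta<1$. There is a $c=c(s,b,\eta)>0$ such that, if
$$
0\le v\le b,\qquad J\le cK_xQ_s(v),\qquad\lambda_0\equiv\frac{4K_x\epsilon^{2s}Q_s(v)}{(2s)!\,J}\le c ,
$$
then for all $N\ge1$
\begin{equation}
\Delta_N=A\lambda^N(1+\theta_N),\qquad|\theta_N|\le\eta^N .
\label{int}
\end{equation}
The quantities $A$ and $\lambda$ do not depend on $N$. The ratios $A/(2Js^2)$ and $\lambda/\lambda_0$ lie within $\eta$ of 1.}

For integral $s$ we have $Q_s(0)>0$. The conditions then read $K_x\epsilon^{2s}\ll J\ll K_x$, and they allow $v=0$. All the estimates hold in a complex neighbourhood of each allowed $v$, and $\Delta_N$ is even in $h$. Therefore $A$ and $\lambda$ are even analytic functions of $h$. For half--integral $s$, eq.~(\ref{int}) covers only $v\gg J/K_x$.

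It remains to treat half--integral $s$ in weaker fields, and here $\epsilon$ need not be small. In the sector $D=1$ the operator $-K_x(S^x)^2+K_z(S^z)^2$ is tridiagonal with negative off--diagonal elements. Its eigenvalues are thus simple, and its lowest eigenvector $\psi$ has positive components. The Kramers partner $R\psi$ lies in the sector $D=-1$. Define the single--spin constants
\begin{equation}
g=\langle\psi|S^x|\psi\rangle,\qquad p=\langle R\psi|S^+|\psi\rangle>0,\qquad q=\langle R\psi|S^-|\psi\rangle>0 .
\label{gpq}
\end{equation}
The splitting of one spin in a weak field is $|h|(p+q)$, so that $p+q$ is the initial slope of the sinh law of ref.~\cite{2}. We shall assume that $(p+q)/|g|$ is small, and verify below when this is so.

Label the eigenvectors with $D=1$ by $m=s,s-2,\dots$ in order of increasing energy, and their images under $R$ by $-m$. Take the gap above the doublet as the unit of energy. Within the doublet $S^x$ is diagonal, with elements $\pm g$, while $S^\pm$ are off--diagonal. So (\ref{H}) has the form (\ref{class}), up to a constant, with
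$$
W=2Jg^2,\qquad\tau=\tfrac12h(p+q),\qquad\gamma=Jpq .
$$
We introduce
\begin{equation}
\Lambda_0=\frac{\sqrt{pq}}{|g|},\qquad y=\sinh\kappa_0=\frac{h(p+q)}{4J|g|\sqrt{pq}} ,
\label{lk}
\end{equation}
so that $\tau=W\Lambda_0y$ and $\gamma=W\Lambda_0^2/2$.

Let $y$ range over the complex rectangle $|{\rm Re}\,y|\le b+1$, $|{\rm Im}\,y|\le\frac12$, and take $\mu=(b+2)\Lambda_0$. The only minor vertex without an excited spin is $(s,-s)\leftrightarrow(-s,s)$. Its amplitude is $J(p^2+q^2)/2$, so that $\chi_V=(p^2+q^2)/4g^2$. Every other minor vertex has amplitude $O(J)$ and $\rho_V\ge\sqrt W$, and its $\chi_V$ tends to zero with $J$. Thus (\ref{hyp}) holds if first $(p+q)/|g|$ and then $J$ is small.

On a fixed disc $|\Lambda_0x|\le r$, with $r$ large, the denominator of (\ref{renewal}) is uniformly close to
$$
1-2y\Lambda_0x-\Lambda_0^2x^2=(1-e^{\kappa_0}\Lambda_0x)(1+e^{-\kappa_0}\Lambda_0x).
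$$
The two roots are distinct throughout the rectangle. There are therefore exactly two simple poles $1/\lambda_\pm$, analytic in $y$, and
$$
F_N=A_+\lambda_+^N+A_-\lambda_-^N+e_N,\qquad e_N=O\left(W(\Lambda_0/r)^N\right).
$$
The ratios of $\lambda_\pm$ to $\pm\Lambda_0e^{\pm\kappa_0}$, and of $A_\pm$ to $We^{\pm\kappa_0}/(4\cosh\kappa_0)$, are uniformly close to 1.

At this point the sign (\ref{sign}) is decisive. It gives $F_N(-h)=(-1)^NF_N(h)$, so that the generating function is invariant under $(x,h)\to(-x,-h)$. This exchanges the two poles, and we have exactly
$$
\lambda_-(h)=-\lambda_+(-h),\qquad A_-(h)=A_+(-h),\qquad e_N(-h)=(-1)^Ne_N(h).
$$
Write $\lambda_+=\Lambda e^\kappa$ and $A_+=\frac14Ae^\varphi$, with $\Lambda,A$ even and $\kappa,\varphi$ odd in $h$. These functions are real for real $h$. The two pole terms of $2F_N$ then add up to $A\Lambda^N\cosh(N\kappa+\varphi)$ for even $N$, and to $A\Lambda^N\sinh(N\kappa+\varphi)$ for odd $N$.

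The functions $\kappa-\kappa_0$ and $\varphi-\kappa_0$ vanish at $y=0$, and so does $e_N$ for odd $N$. By the Schwarz lemma their bounds on the rectangle improve by a factor $O(|y|)$ for $-b\le y\le b$. In particular $|\sinh(N\kappa+\varphi)|\ge|\kappa_0|/2$. The relative error is thus at most $(2/r)^N$ times a constant depending on $b$, even as $h\to0$. Choosing $r$ large we obtain the second formula.

{\it Let $b\ge1$ and $0<\eta<1$. There is a $c=c(b,\eta)>0$, independent of $s$, with the following property. Let $s\ge\frac32$ be half--integral and $p+q\le c|g|$. Then there is a $J_0>0$, independent of $N$, such that for $J\le J_0$, $|\sinh\kappa_0|\le b$ and all $N\ge1$
\begin{equation}
\Delta_N=A\Lambda^N\,\big|\cos\left(\pi Ns-i(N\kappa+\varphi)\right)\big|\,(1+\theta_N),\qquad|\theta_N|\le\eta^N .
\label{half}
\end{equation}
Here $A,\Lambda,\kappa,\varphi$ do not depend on $N$ and are real analytic in $h$, the first two even and the last two odd. Each of the ratios $A\cosh\kappa_0/(2Jg^2)$, $\Lambda/\Lambda_0$, $\kappa/\kappa_0$ and $\varphi/\kappa_0$ lies within $\eta$ of 1.}

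The condition $p+q\le c|g|$ holds in two situations. The first is that of large $s$ at any fixed $K_z/K_x$, which includes the anisotropies considered in ref.~\cite{2}. Up to a constant, the zero--field Hamiltonian of one spin is $Y=K_x(S^y)^2+(K_x+K_z)(S^z)^2$. Near $m=s$ and near $m=-s$, the matrix elements of $S^y/\sqrt s$ and $S^z/\sqrt s$ converge to those of a canonical pair. There $Y/s$ converges to an oscillator with levels $(2k+1)\omega_0$, where $\omega_0^2=K_x(K_x+K_z)$. The sector $D=1$ contains the even oscillator states near $m=s$ and the odd ones near $m=-s$.

Even trial vectors of finite support give $\limsup\langle\psi|Y|\psi\rangle/s\le\omega_0$. It follows that $p+q\le2\|S^y\psi\|=O(\sqrt s)$, and that $s-|m|$ has bounded mean in $\psi$. Along subsequences the components of $\psi$ near $\pm s$ thus have limits $f_\pm$ with $\|f_+\|^2+\|f_-\|^2=1$. Fatou's lemma gives $\omega_0\|f_+\|^2+3\omega_0\|f_-\|^2\le\omega_0$, so that $f_-=0$. Hence $g/s\to1$ and $(p+q)/g\to0$.

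The second situation is that of small $\epsilon$ at any fixed $s$, where the constants become explicit. Here $\psi=U|s\rangle$ at $v=0$, and $g\to s$. Eq.~(\ref{rec}) gives $c_{2j}=(-1)^j/[16^jj!\,(1-s)_j]$, where $(a)_j$ is the rising factorial. With $d=s-\frac12$ we have, to leading order,
$$
q\simeq(2s)!\,\epsilon^{2s-1}\sum_{i+j=d}c_{2i}c_{2j},\qquad
p\simeq(2s)!\,\epsilon^{2s+1}\sum_{i+j=d+1}4ij\,c_{2i}c_{2j} .
$$
We use the Chu--Vandermonde identity
$$
\sum_{i+j=n}\frac1{i!\,j!\,(a)_i(a)_j}=\frac{(2a+n-1)_n}{n!\,[(a)_n]^2}
$$
with $(a,n)=(1-s,d)$ and $(2-s,d-1)$. It gives $q\simeq4p/\epsilon^2\simeq2s\,\epsilon^{2s-1}/\binom{2d}{d}$. Therefore $(p+q)/g\to0$, and
\begin{equation}
\Lambda_0\simeq\frac{(K_z/K_x)^s}{\binom{2s-1}{s-1/2}},\qquad
\sinh\kappa_0\simeq\frac{h}{2sJ}\sqrt{\frac{K_x}{K_z}}=\frac{K_xv}{sJ} .
\label{explicit}
\end{equation}
As a check, (\ref{half}) and (\ref{explicit}) reduce to (\ref{int}) for $J/K_x\ll v\ll1$.

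The leading form of (\ref{half}), proportional to $\lambda_+^{N+1}-\lambda_-^{N+1}$, is familiar from free fermions \cite{8,9}. The point of (\ref{half}) is that all interactions and all virtual excitations of the spins only renormalise four constants, up to an exponentially small relative error. Our results are restricted to the lowest doublet of an open chain and to weak exchange, where the walls are sharp. They say nothing about broad Bloch walls, and we have not computed the constants $c$ and $J_0$.

Within this range, the comparison with (\ref{rigid}) is as follows. For half--integral $s$ the factor keeps its form for every $N$, but its argument is governed by the exchange and grows by about $K_xv/(sJ)$ per spin for small $\epsilon$ and weak fields. The two poles may be viewed as the two chiralities of the wall in ref.~\cite{6}. The tunneling exponent $-\lim N^{-1}\ln\Delta_N$ equals $-\ln\Lambda-|\kappa|$ for $h\ne0$, and so has a cusp at zero field. For integral $s$ the factor $\cosh\pi v$, in its finite form $Q_s(v)$, is instead raised to the power $N$. The exponent $-\ln\lambda$ is then analytic, although the rigid spin would give a cusp here too. Thus the linear rise of the splitting detects a half--integral total spin $Ns$, as proposed in ref.~\cite{2}, while the cusp detects half--integral constituents, even in a chain whose total spin is integral.

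\begin{thebibliography}{99}
\bibitem{1} D. Loss, D.P. DiVincenzo and G. Grinstein, Phys. Rev. Lett. {\bf 69} (1992) 3232; J. von Delft and C.L. Henley, Phys. Rev. Lett. {\bf 69} (1992) 3236.
\bibitem{2} J.--Q. Liang, L. Maharana and H.J.W. M\"uller--Kirsten, {\it The Wess--Zumino term and quantum tunneling}, arXiv preprint (July 1999).
\bibitem{3} M. Enz and R. Schilling, J. Phys. {\bf C19} (1986) 1765, L711.
\bibitem{4} A. Garg, Europhys. Lett. {\bf 22} (1993) 205; arXiv:cond-mat/0003113.
\bibitem{5} E. Ke\c{c}ecio\u{g}lu and A. Garg, arXiv:cond-mat/0003319; P. Bruno, arXiv:quant-ph/0511186; S. Ghassemi Tabrizi, arXiv:2607.26308.
\bibitem{6} H.--B. Braun and D. Loss, Phys. Rev. {\bf B53} (1996) 3237.
\bibitem{7} E.G. Galkina, B.A. Ivanov, S. Savel'ev and F. Nori, arXiv:0712.1392.
\bibitem{8} P. Pfeuty, Ann. Phys. {\bf 57} (1970) 79; A.Yu. Kitaev, Phys. Usp. {\bf 44} (2001) 131.
\bibitem{9} G. Vionnet, B. Kumar and F. Mila, arXiv:1701.08057.
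\bibitem{10} P. Kattel and T. Giamarchi, arXiv:2610.37761.
\bibitem{11} D.A. Yarotsky, Commun. Math. Phys. {\bf 261} (2006) 799, arXiv:math-ph/0412040.
\bibitem{12} C. Borgs and J.Z. Imbrie, Commun. Math. Phys. {\bf 145} (1992) 235; M. Campanino, D. Ioffe and Y. Velenik, Probab. Theory Relat. Fields {\bf 125} (2003) 305.
\bibitem{13} R. Koteck\'y and D. Preiss, Commun. Math. Phys. {\bf 103} (1986) 491.
\end{thebibliography}
\end{document}
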